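\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\KK}{{\mathbb K}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\I}{\mathfrak{I}}
\newcommand{\dirr}{P(\ZZ^2)}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\deff}{def}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\spr}{spread}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{ex}[lemma]{Example}

\begin{document}

\title{A SHORT PROOF OF THE EXERTION THEOREMS FOR PLANAR SINGULAR CURVES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a planar curve over a valuation field have a point of multiplicity $m$, and let its Newton polygon have lattice width at least $m$. Kalinin's Exertion Theorems attach to this point faces of total area at least $\frac38m^2$ in the subdivision of the Newton polygon.

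We give a short self-contained proof. All the area estimates in these theorems follow from one stronger inequality. The case analysis of the original proof is replaced by an induction whose step subtracts a segment from a polygon.
\end{abstract}

\maketitle

\section{Introduction}

Let $\KK$ be a valuation field, let $\A\subset\ZZ^2$ be finite and non-empty, and let $C$ be the curve $F(x,y)=0$, where
\begin{equation}\label{eq_curve}
F(x,y)=\sum_{(i,j)\in\A}a_{ij}x^iy^j,\qquad a_{ij}\in\KK^*.
\end{equation}
The numbers $\val(a_{ij})$ determine a tropical curve $\Trop(C)$ and a subdivision of the {\it Newton polygon} $\Delta$, the convex hull of $\A$. Every point $Q$ of $\Trop(C)$ has a dual cell $d(Q)$ in this subdivision. How much room does a singular point of $C$ take up there?

Kalinin \cite{kalinin} answered this as follows. Let $p=(p_1,p_2)\in(\KK^*)^2$ have multiplicity $m$ on $C$, and put $P=(\val(p_1),\val(p_2))$. Let $\I(P)$ be the set of vertices $V$ of $\Trop(C)$ such that the segment $PV$ lies in $\Trop(C)$. If the minimal lattice width of $\Delta$ is at least $m$, then
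\begin{equation}\label{eq_estimate}
\sum_{V\in\I(P)}\area(d(V))\geq cm^2,
\end{equation}
where $c=\frac12$ if $P$ lies inside an edge and $c=\frac38$ if $P$ is a vertex. For a vertex one may also take $c=\frac12$, provided that $d(P)$ is counted twice. These {\it Exertion Theorems} hold, more generally, under a purely tropical hypothesis on $P$ (Def.~\ref{def_intermediate}).

Under the same tropical hypothesis we prove
\begin{equation}\label{eq_main}
\frac43\area(d(P))+\sum_{V\in\I(P),\,V\ne P}\area(d(V))\ \geq\ \frac12m^2,
\end{equation}
which implies all three estimates. The longest computation in \cite{kalinin} concerns the polygon $d(P)$. There, a polygon with up to twelve vertices is inscribed in it, and the area is minimized over several parameters, separately for the two constants. We argue instead that if $d(P)$ is narrower than $m$ in some direction, then one can remove a segment from it, as a Minkowski summand, and lower $m$ (Lemma~\ref{lemma_polygon}). Apart from the duality between a tropical curve and its subdivision, the only theorem we quote is Minkowski's convex body theorem.

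The definitions below are those of \cite{kalinin}, and so is the plan of estimating $d(P)$ and the other faces separately. Section~\ref{sec_comparison} compares the two proofs. The Exertion Theorems also appear in \cite{thesis} and are applied to Nagata's problem in \cite{nagata}. The edge case is revisited through tropical modifications in \cite[Section~3.4]{guide}. We know of no proof of the vertex case other than the original one. For earlier work on $m=2$, see \cite{dt,mms}. Our induction ends at the inequality of Fejes T\'oth and Makai \cite{ftm} between area and lattice width, which we prove in full (Lemma~\ref{lemma_width}).

\section{Preliminaries}

\subsection{Tropical curves and subdivisions}
Our valuation $\val:\KK\to\RR\cup\{-\infty\}$ is finite exactly on $\KK^*$ and satisfies
$$\val(ab)=\val(a)+\val(b),\qquad \val(a+b)\leq\max(\val(a),\val(b)).$$
Nothing else is assumed about $\KK$.

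A {\it tropical curve} $H\subset\RR^2$ is the corner locus of a function $\max_{(i,j)\in\A}(h_{ij}+iX+jY)$ with $h_{ij}\in\RR$. The choice $h_{ij}=\val(a_{ij})$ gives $\Trop(C)$. Let $\nu:\Delta\to\RR$ be the least concave function with $\nu(i,j)\geq h_{ij}$ on $\A$. Its graph is the top of the {\it extended Newton polyhedron}. For $Q\in\RR^2$, let $d(Q)$ be the set of $q\in\Delta$ at which $\nu(q)+Q\cdot q$ is maximal. These convex lattice polygons, segments and points form the subdivision of $\Delta$. The standard duality \cite[Section~2.2]{bims} says that
\begin{itemize}
\item $Q\in H$ if and only if $d(Q)$ is not a point;
\item $Q$ is a vertex of $H$ if and only if $d(Q)$ is two-dimensional;
\item if $Q$ lies inside an edge $E$, then $d(Q)$ is the segment $d(E)$ dual to $E$.
\end{itemize}

\subsection{Changes of coordinates}\label{sec_coordinates}
We write $\mu_p(C)\geq m$ if $F$ lies in the ideal $\langle x-p_1,y-p_2\rangle^m$ of $\KK[x^{\pm1},y^{\pm1}]$. Passing to $F(p_1x,p_2y)$ moves $p$ to $(1,1)$. Tropically, this replaces $\nu(q)$ by $\nu(q)+P\cdot q$ and moves $P$ to the origin.

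A matrix $M\in SL(2,\ZZ)$ acts on exponents by $q\mapsto Mq$ and on the plane of $H$ by the inverse transpose. This preserves areas, lattice lengths and the products $Q\cdot q$. The corresponding automorphism of $\KK[x^{\pm1},y^{\pm1}]$ preserves the ideal of $(1,1)$, hence also $\mu_{(1,1)}(C)$. So we may always make a given primitive vector equal to $(1,0)$.

\subsection{Lattice width and thick polygons}
A {\it polygon} is the convex hull of a non-empty finite subset of $\RR^2$, so segments and points are allowed. The {\it width} of a polygon $B$ along $u\in\RR^2$ is
$$\omega_u(B)=\max_{q\in B}u\cdot q-\min_{q\in B}u\cdot q.$$
It is a seminorm in $u$, and it is additive under Minkowski sums. Let $\dirr$ be the set of {\it directions}, that is, of primitive integer vectors up to sign. The {\it minimal lattice width} of a lattice polygon is $\omega(B)=\min_{u\in\dirr}\omega_u(B)$. The {\it $u$-sides} of $B$ are the two subsets on which $u\cdot q$ is maximal and minimal. They may be points, and they coincide if $\omega_u(B)=0$.

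\begin{defi}[\cite{kalinin}]\label{def_thick}
Let $m\geq0$ be an integer. The {\it defect} of $B$ in the direction $u\in\dirr$ is $\deff^m_u(B)=\max(m-\omega_u(B),0)$. We call $B$ {\it $m$-thick} if, for every $u\in\dirr$, both $u$-sides of $B$ have lattice length at least $\deff^m_u(B)$.
\end{defi}

For $m>0$, a polygon of area zero is $m$-thick exactly when it is a segment of rational slope and lattice length at least $m$. In \cite{kalinin} this is a separate clause of the definition.

\subsection{A lemma about polynomials in one variable}
For $G=\sum b_jy^j\in\KK[y]$, put $\val(G)=\max_j\val(b_j)$. If $G\neq0$, let $\spr(G)$ be the difference between the largest and the smallest $j$ attaining this maximum.

\begin{lemma}\label{lemma_spread}
Let $G=\sum c_k(y-1)^k\ne0$. Then $\val(c_k)\leq\val(G)$ for all $k$, with equality for some $k\leq\spr(G)$. In particular, $G$ vanishes at $1$ to order at most $\spr(G)$.
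\end{lemma}

\begin{proof}
Divide $G$ by a coefficient so that $\val(G)=0$. The $c_k$ are integer combinations of the $b_j$, so $\val(c_k)\leq0$. Over the residue field $\{\val\leq0\}/\{\val<0\}$, the polynomial $G$ becomes a power of $y$ times a non-zero polynomial of degree $\spr(G)$. This reduction vanishes at $1$ to some order $k\leq\spr(G)$, and then $\val(c_k)=0$.
\end{proof}

\section{Formulation of the main theorem}

Let $H$ be a tropical curve, $P\in H$, and $m$ a positive integer.

\subsection{Long edges and tropical multiplicity}

\begin{defi}[\cite{kalinin}]
The {\it long edge} through $P$ in the direction $u\in\dirr$ is the connected component of $P$ in $H\cap(P+\RR u)$. The vertices of $H$ on it form the set $\I_P(u)$, and $\I(P)=\bigcup_u\I_P(u)$.
\end{defi}

\begin{defi}[\cite{kalinin}]\label{def_intermediate}
We write $\mu_P^{\trop}(H)\geq m$ if all the non-empty sets
$$\widetilde\A_z=\{q\in\Delta\mid \nu(q)+P\cdot q\geq z\},\qquad z\in\RR,$$
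are $m$-thick. This is called multiplicity at least $m$ {\it in the intermediate sense}.
\end{defi}

For $P=(0,0)$ these sets are the horizontal sections of the extended Newton polyhedron. The smallest of them is $d(P)$.

\begin{lemma}\label{lemma_implication}
If $\mu_p(C)\geq m$ and $P=(\val(p_1),\val(p_2))$, then $\mu_P^{\trop}(\Trop(C))\geq m$.
\end{lemma}

\subsection{Exertion Theorems}
Put
$$A=\area(d(P)),\qquad S=\sum_{V\in\I(P),\,V\neq P}\area(d(V)).$$

\begin{theo}\label{th_main}
If $\omega(\Delta)\geq m$ and $\mu_P^{\trop}(H)\geq m$, then $\frac43A+S\geq\frac12m^2$.
\end{theo}

\begin{cor}[{\cite[Theorems 1 and 2]{kalinin}}]\label{cor_exertion}
Let $\omega(\Delta)\geq m$ and $\mu_P^{\trop}(H)\geq m$.
\begin{enumerate}
\item If $P$ lies inside an edge $E$, then $S\geq\frac12m^2$ and $d(E)$ has lattice length at least $m$.
\item If $P$ is a vertex, then $A+S\geq\frac38m^2$ and $2A+S\geq\frac12m^2$.
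\end{enumerate}
\end{cor}

\begin{proof}
In the first case $d(P)=d(E)$ is an $m$-thick segment and $A=0$. In the second, use $A+S\geq\frac34(\frac43A+S)$ and $2A+S\geq\frac43A+S$.
\end{proof}

By Lemma~\ref{lemma_implication}, these statements give \eqref{eq_estimate} and \eqref{eq_main} for algebraic curves. That lemma and Theorem~\ref{th_main} are proved in Section~\ref{sec_proofs}.

\section{Two lemmata about polygons}

\begin{lemma}[Fejes T\'oth and Makai \cite{ftm}]\label{lemma_width}
Every lattice polygon $B$ satisfies $\frac83\area(B)\geq\omega(B)^2$.
\end{lemma}

\begin{lemma}\label{lemma_polygon}
For every integer $m\geq 0$ and every $m$-thick lattice polygon $B$,
$$\frac83\area(B)+\sum_{u\in\dirr}\deff^m_u(B)^2\geq m^2.$$
\end{lemma}

\subsection{Using a largest triangle}
We claim no novelty for Lemma~\ref{lemma_width}. Inequality \eqref{eq_polar} below is Eggleston's \cite{eggleston}, and the passage from it to lattice width is known; see \cite{makai,lianxue}. We use Minkowski's theorem \cite[Chapter~III]{cassels}: a planar convex body, symmetric about the origin and without non-zero integer points in its interior, has area at most $4$.

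\begin{proof}[Proof of Lemma~\ref{lemma_width}]
If $\area(B)=0$, then $\omega(B)=0$. Otherwise take a triangle $T\subset B$ of the largest area $t$, with barycentric coordinates $\lambda_1,\lambda_2,\lambda_3$. Moving the $i$-th vertex of $T$ to $q$ multiplies its area by $|\lambda_i(q)|$, so $|\lambda_i|\leq1$ on $B$. Thus $\lambda_i(B)=[1-s_i,1]$ with $1\leq s_i\leq2$. Let $s=\frac13(s_1+s_2+s_3)$.

The three sets $B\cap\{\lambda_i<0\}$ are disjoint, since $\lambda_i+\lambda_j=1-\lambda_k\geq0$ on $B$ for distinct $i,j,k$. The $i$-th set has area at least $(s_i-1)t$, as we see by joining the side $\lambda_i=0$ of $T$ to a point of $B$ where $\lambda_i$ is minimal. As $1\leq s\leq2$, we get
$$\area(B)\geq(3s-2)t\geq s^2t.$$

Let $e_i$ be the gradient of $\lambda_i$. Then $e_1+e_2+e_3=0$, and $|\det(e_i,e_j)|=1/(2t)$ for $i\ne j$. The symmetric convex body $K=\{u\in\RR^2\mid\omega_u(B)\leq1\}$ contains the six triangles with vertices $0,\ e_i/s_i,\ -e_j/s_j$, where $i\neq j$. They lie in the six different angles formed by the lines $\RR e_i$. Since $s_1s_2s_3\leq s^3$,
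\begin{equation}\label{eq_polar}
\area(K)\geq\sum_{i\neq j}\frac1{4ts_is_j}=\frac{3s}{2ts_1s_2s_3}\geq\frac3{2s^2t}\geq\frac3{2\area(B)}.
\end{equation}
The interior of $\omega(B)K$ contains no non-zero integer point. Hence $\omega(B)^2\area(K)\leq4$, and the lemma follows.
\end{proof}

\subsection{Subtracting a segment}
For $u\in\dirr$, let $I_u$ be a lattice segment of lattice length one perpendicular to $u$. Suppose that both $u$-sides of a lattice polygon $B$ have lattice length at least $k$, where $k\geq0$ is an integer. Then $B=B'+kI_u$ for a lattice polygon $B'$. Indeed, take $u=(1,0)$. By convexity every vertical chord of $B$ has length at least $k$, and we obtain $B'$ by lowering the upper boundary of $B$ by $k$. We have
\begin{equation}\label{eq_subtract}
\begin{aligned}
\area(B)&=\area(B')+k\,\omega_u(B),\\
\omega_v(B)&=\omega_v(B')+k\,|\det(u,v)|.
\end{aligned}
\end{equation}
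For each direction $v\neq u$, the $v$-sides of $I_u$ are points, so the $v$-sides of $B'$ are translates of those of $B$.

\begin{proof}[Proof of Lemma~\ref{lemma_polygon}]
We use induction on $m$. If all the defects vanish, as they do for $m=0$, then Lemma~\ref{lemma_width} applies. Otherwise choose $u$ with $k=\deff_u^m(B)>0$. Put $a=m-k=\omega_u(B)$ and write $B=B'+kI_u$. We claim that
\begin{equation}\label{eq_defects}
\deff^a_v(B')=\begin{cases}\deff^m_v(B)&\text{if }|\det(u,v)|=1,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
For $|\det(u,v)|\leq1$ this is immediate from \eqref{eq_subtract}.

Let $n=|\det(u,v)|\geq2$. Since $v$ is primitive, after a change of coordinates and of the sign of $v$ we have $u=(1,0)$ and $v=(r,n)$ with $0<r<n$. Put $u'=(0,1)$ and $k'=\deff^a_{u'}(B')=\deff^m_{u'}(B)$. The $u'$-sides of $B'$ have length at least $k'$, so $B'=B''+k'I_{u'}$, where
$$\omega_{u'}(B'')\geq a-k'=\omega_u(B'')\geq0.$$
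Now \eqref{eq_subtract} and the triangle inequality for $nu'=v-ru$ give
$$\omega_v(B')=\omega_v(B'')+rk'\geq(n-r)(a-k')+rk'\geq a.$$
This proves \eqref{eq_defects}.

It follows that $B'$ is $a$-thick. By \eqref{eq_subtract}, \eqref{eq_defects} and the induction hypothesis,
\begin{align*}
\frac83\area(B)+\sum_v\deff^m_v(B)^2
&\geq\frac83\area(B')+\sum_v\deff^a_v(B')^2+\frac83ak+k^2\\
&\geq a^2+2ak+k^2=m^2.\qedhere
\end{align*}
\end{proof}

\section{The proof of the main theorem}\label{sec_proofs}

\subsection{Notation}
We study one direction $u$ at a time. By Section~\ref{sec_coordinates}, we may assume that $P=(0,0)$ and $u=(1,0)$. Let $J$ be the projection of $\Delta$ to the first axis. For $\xi\in J$, put
$$g(\xi)=\max_{\eta}\nu(\xi,\eta).$$
Let $R_\xi\subset\Delta$ be the vertical segment on which this maximum is attained, and let $f(\xi)\geq0$ be its length; see Figure~\ref{fig_ridge}. The function $g$ is concave and piecewise linear. We call its break points and the ends of $J$ {\it corners}. Maximizing first over $\eta$ and then over $\xi$, we find that
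\begin{equation}\label{eq_ridge}
d((X,0))=\bigcup\{R_\xi\mid \xi\text{ maximizes }g(\xi)+X\xi\}.
\end{equation}

Let $z_0=\max g$. For $z\leq z_0$, the interval $J_z=\{g\geq z\}$ is the projection of $\widetilde\A_z$. Denote its length by $w(z)=\omega_u(\widetilde\A_z)$. The function $w$ measures the horizontal sections of the convex polygonal region under the graph of $g$. So it is continuous, concave and non-increasing. It equals $\omega_u(d(P))$ at $z_0$, and $\omega_u(\Delta)$ for $z\leq\min g$.

Both arguments below pass through the inequality
\begin{equation}\label{eq_key}
f(\xi)+w(g(\xi))\geq m.
\end{equation}

\begin{figure}[htb]
\centering
\begin{tikzpicture}[x=1.3cm,y=0.9cm]
\fill[gray!25](0.5,0)--(0.5,2)--(1,3)--(2,2)--(2,0)--cycle;
\draw(0,0)--(0,1)--(1,3)--(2,2)--(3,0)--cycle;
\draw(1,0)--(1,3);
\draw(2,0)--(2,2);
\draw[very thick](0.5,0)--(0.5,2);
\draw(0.25,0.6) node{$R_\xi$};
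\draw(1.5,1.1) node{$\widetilde\A_z$};
\draw(0.5,0) node[below]{$\xi$};
\end{tikzpicture}
\qquad\qquad
\begin{tikzpicture}[x=1.3cm,y=0.5cm]
\draw(0,1)--(1,3)--(2,2)--(3,-2);
\draw(0,-2.4)--(3,-2.4);
\draw[dashed](0.5,-2.4)--(0.5,2)--(2,2)--(2,-2.4);
\draw[very thick](0.5,-2.4)--(2,-2.4);
\draw(1.25,2) node[below]{$w(z)$};
\draw(1.25,-2.4) node[above]{$J_z$};
\draw(0.5,-2.4) node[below]{$\xi$};
\draw(2.7,0.5) node{$g$};
\end{tikzpicture}
\caption{A subdivision taken from an example in \cite{kalinin}, and the graph of $g$. Here $z=g(\xi)$, and $R_\xi$ is a vertical side of $\widetilde\A_z$.}
\label{fig_ridge}
\end{figure}

\subsection{The proof of Lemma~\ref{lemma_implication}}
We may assume that $p=(1,1)$ and, after multiplying by a monomial, that $F$ is a polynomial. It suffices to prove \eqref{eq_key} on $J$. Indeed, if $\xi$ is an end of $J_z$, then the $u$-side of $\widetilde\A_z$ over $\xi$ contains $R_\xi$, and $f(\xi)\geq m-w(g(\xi))\geq m-w(z)$. This is the thickness condition in the direction $u$, which was arbitrary.

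Write
$$F=\sum_ix^iF_i(y)=\sum_{i,k}c_{ik}x^i(y-1)^k=\sum_kG_k(x)(y-1)^k.$$
By hypothesis, $G_k$ vanishes at $1$ to order at least $m-k$. Also, $g$ is the least concave function on $J$ with $g(i)\geq\val(F_i)$ for all integers $i\in J$.

Let $i$ be a corner. Then $i$ is an integer and $g(i)=\val(F_i)$, so $\spr(F_i)\leq f(i)$. Lemma~\ref{lemma_spread} gives $k\leq f(i)$ with $\val(c_{ik})=g(i)$. In particular $G_k\neq0$. Every index $l$ with $\val(c_{lk})=\val(G_k)$ lies in $J_{g(i)}$, because
$$g(l)\geq\val(F_l)\geq\val(c_{lk})\geq\val(c_{ik})=g(i).$$
Applying Lemma~\ref{lemma_spread} to $G_k$, we obtain
$$w(g(i))\geq\spr(G_k)\geq m-k\geq m-f(i).$$

So \eqref{eq_key} holds at the corners. On the closed interval between two consecutive corners $g$ is affine, so $w\circ g$ is concave. The function $f$ is concave there too, since by \eqref{eq_ridge} the segments $R_\xi$ are the vertical chords of one convex cell. Hence \eqref{eq_key} holds on all of $J$. \qed

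\subsection{The area along a long edge}

\begin{lemma}[cf. \cite{kalinin}]\label{lemma_edge}
Under the hypotheses of Theorem~\ref{th_main}, for every $u\in\dirr$,
$$\sum_{V\in\I_P(u),\,V\ne P}\area(d(V))\geq\frac12\deff^m_u(d(P))^2.$$
\end{lemma}

\begin{proof}
Put $a=\omega_u(d(P))=w(z_0)$. We may assume that $a<m$. The set $W=\{\xi\in J\mid w(g(\xi))<m\}$ contains $J_{g(\xi)}$ whenever it contains $\xi$, so it is an interval. It contains $J_{z_0}$. Let $U=W\setminus J_{z_0}$.

On each side of $J_{z_0}$ the function $g$ is strictly monotone. So every $\xi\in U$ is an end of $J_{g(\xi)}$, and $R_\xi$ is a $u$-side of $\widetilde\A_{g(\xi)}$. Thickness now gives \eqref{eq_key} on $U$. For $\xi\in J_{z_0}$, the segment $R_\xi$ is a vertical chord of the $m$-thick polygon $d(P)$, so $f(\xi)\geq m-a$. Thus $f>0$ on $W$.

Take $\xi\in U$ which is not a corner, and put $V=(-g'(\xi),0)\neq P$. By \eqref{eq_ridge}, the cell $d(V)$ contains $R_{\xi'}$ for all $\xi'$ in a neighborhood of $\xi$. So it is two-dimensional, and $V$ is a vertex of $H$. Next, let $(X,0)$ lie on the segment $PV$. By concavity, $g(\xi')+X\xi'$ attains its maximum at some $\xi'$ in the convex hull of $J_{z_0}\cup\{\xi\}$, hence in $W$. Then $d((X,0))\supset R_{\xi'}$ is not a point, so $(X,0)\in H$. Therefore $V\in\I_P(u)$.

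We have shown that the faces in our sum cover all but finitely many of the segments $R_\xi$, $\xi\in U$. So the sum is at least $\int_Uf$.

Let $0<s<m-a$. Since $w$ is continuous and $\omega_u(\Delta)\geq m$, there is $z$ with $w(z)=m-s$. The set $J_z\setminus J_{z_0}\subset U$ has measure $m-a-s$, and $f\geq s$ on it by \eqref{eq_key}. Hence
\begin{align*}
\int_Uf&=\int_0^\infty\mathrm{measure}\{\xi\in U\mid f(\xi)\geq s\}\,ds\\
&\geq\int_0^{m-a}(m-a-s)\,ds=\frac12(m-a)^2.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_main}]
Long edges in different directions meet only at $P$, and $d(P)$ is an $m$-thick lattice polygon. By Lemmata~\ref{lemma_edge} and~\ref{lemma_polygon},
\[\frac43A+S\geq\frac12\Big(\frac83\area(d(P))+\sum_{u\in\dirr}\deff^m_u(d(P))^2\Big)\geq\frac12m^2.\qedhere\]
\end{proof}

\section{Discussion}

\subsection{Examples}
Neither coefficient on the left of \eqref{eq_main} can be lowered. In both examples $p=(1,1)$ and $\omega(\Delta)=m$.

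\begin{ex}[\cite{kalinin}]
Let $F=(1-3xy+x^2y+xy^2)^k$ and $m=2k$. Then $d(P)=\Delta$ is the triangle with vertices $(0,0),(2k,k),(k,2k)$. So $A=\frac38m^2$ and $S=0$.
\end{ex}

\begin{ex}
Let $F=(y-1+t(x-1))^m$, where $t\in\KK^*$ and $\val(t)<0$. Then $\Trop(C)$ is a tropical line of weight $m$, and $P$ lies inside its horizontal ray. So $A=0$ and $S=\frac12m^2$.
\end{ex}

Theorem~\ref{th_main} can be rewritten as $A+S\geq\frac38m^2+\frac14S$. Therefore equality in \eqref{eq_estimate} with $c=\frac38$ forces $S=0$. In that case all the edges at $P$ are rays, and $d(P)=\Delta$.

\subsection{Comparison with the original proof}\label{sec_comparison}
Lemma~\ref{lemma_polygon} implies both combinatorial lemmata of \cite{kalinin}, and its induction is the main new step. Subtracting $kI_u$ is the polygonal counterpart of dividing $F$ by $(y-1)^k$, an operation that \cite{kalinin} uses to show that $\Delta$ is $m$-thick. Formula \eqref{eq_defects} says that thickness survives the subtraction even when there is no polynomial to divide. The triangle inequality enters it as in planar basis reduction; compare \cite[Section~2]{soprunova}.

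The statements of Lemmata~\ref{lemma_implication} and~\ref{lemma_edge} are Kalinin's. So are the function $g$ and the idea of proving an inequality like \eqref{eq_key} at the corners and extending it by concavity. At the corners, Lemma~\ref{lemma_spread} replaces his argument with the matroid of linear conditions. That argument treats rational constants as having non-positive valuation, whereas ours also covers $p$-adic fields. Finally, using the height $z$ as the variable removes the auxiliary results on concave functions, and lets one proof serve for edges and vertices alike.

\begin{thebibliography}{99}

\bibitem{bims} E.~Brugall\'e, I.~Itenberg, G.~Mikhalkin, and K.~Shaw. Brief introduction to tropical geometry. arXiv:1502.05950.

\bibitem{cassels} J.~W.~S. Cassels. {\it An Introduction to the Geometry of Numbers}. Springer, 1959.

\bibitem{dt} A.~Dickenstein and L.~F. Tabera. Singular tropical hypersurfaces. {\it Discrete Comput. Geom.}, 47:430--453, 2012.

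\bibitem{eggleston} H.~G. Eggleston. Note on a conjecture of L.~A. Santal\'o. {\it Mathematika}, 8:63--65, 1961.

\bibitem{ftm} L.~Fejes T\'oth and E.~Makai, Jr. On the thinnest non-separable lattice of convex plates. {\it Studia Sci. Math. Hungar.}, 9:191--193, 1974.

\bibitem{kalinin} N.~Kalinin. The Newton polygon of a planar singular curve and its subdivision. {\it J. Combin. Theory Ser. A}, 137:226--256, 2016. arXiv:1306.4688.

\bibitem{nagata} N.~Kalinin. Tropical approach to Nagata's conjecture in positive characteristic. arXiv:1310.6684.

\bibitem{guide} N.~Kalinin. A guide to tropical modifications. arXiv:1509.03443.

\bibitem{thesis} N.~Kalinin. {\it Tropical geometry for Nagata's conjecture and Legendrian curves}. PhD thesis, Universit\'e de Gen\`eve, 2015.

\bibitem{lianxue} Y.~Lian and F.~Xue. A note on consequences of Mahler's inequalities. arXiv:2610.34396.

\bibitem{makai} E.~Makai, Jr. On the thinnest non-separable lattice of convex bodies. {\it Studia Sci. Math. Hungar.}, 13:19--27, 1978.

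\bibitem{mms} H.~Markwig, T.~Markwig, and E.~Shustin. Tropical curves with a singularity in a fixed point. {\it Manuscripta Math.}, 137:383--418, 2012.

\bibitem{soprunova} J.~Soprunova. Bounds on area involving lattice size. arXiv:2112.15134.

\end{thebibliography}

\end{document}
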